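\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sr}[1]{\Sigma^{1_{#1}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Multiple points and singularities of projections\\ without the immersion hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sz\H ucs and Lippner proved that the $r$-tuple points of a generic immersion are bordant to the $\Sr{r-1}$ points of its projection. We refine this to a bordism of immersions, and then study what happens when the map is not an immersion. For complex algebraic maps the two loci are rationally equivalent up to sign if $r\le 8$, whatever the singularities are, and this fails for every $r\ge 9$. The relation holds for all $r$ if the projection has corank at most $2$, and it fails in corank $3$. It follows that Rim\'anyi's conjecture on multiple-point formulas is true exactly for $r\le 8$.
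\end{abstract}

\section{Introduction}

Let $g:M^n\looparrowright N^{n+k}\times\R$ be a generic immersion of a closed manifold, with generic projection $f:M\to N$. For Euclidean $N$, Sz\H ucs~\cite{Sz} found that the $r$-tuple-point manifold of $g$ and the manifold $\Sr{r-1}(f)$ have the same characteristic numbers. Lippner~\cite{Li} built a cobordism between them. It shows, for every $N$, that they are bordant as singular manifolds in $M$, and oriented bordant if $M$ and $N$ are oriented and $k$ is odd.

One may ask how fine an equivalence really holds, and whether $g$ has to be an immersion. The first question has a short answer, which follows from the work of Eccles and Grant~\cite{EG}. (All notation is explained in Section~\ref{defs}.)

\begin{thm}\label{smooth}
Suppose that the normal bundle of $g$ has a $\zeta$-structure. Then for all $k\ge0$ and $r\ge2$
\[ [g_r]=(-1)^{r-1}\,[\Sr{r-1}(f)\hookrightarrow M] \]
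in the bordism group of immersions $\mathcal I(M;\mathcal S_{r-1}\zeta)$.
\end{thm}

Lippner's theorem follows by forgetting that the bordism is immersed; in the oriented case the sign fixes the orientation convention.

The second question is our main subject. If a real map $g$ has singular points and $r\geq3$, then its $r$-tuple-point set in general has a boundary, where two of the other sheets merge. Over $\C$ both loci remain cycles, so we pose the question there.

\begin{thm}\label{positive}
Let $f:M^n\to N^{n+k}$, $k\ge 0$, be a finite morphism of smooth quasi-projective complex varieties, and let $g=(f,h):M\to N\times\C$ be a generic lift, with arbitrary singularities. For every $r\ge2$ we have
\[ [\bar M_r(g)]=(-1)^{r-1}\big([\Sr{r-1}(f)]+\theta_r(f)\big) \]
in the integral Chow ring of $M$. The class $\theta_r(f)$ depends only on $f$. It is represented by a cycle on the set where $f$ has corank at least $3$ and multiplicity at least $r$, and it vanishes if $r\le 8$. In particular
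\begin{equation}\label{relation}
[\bar M_r(g)]=(-1)^{r-1}[\Sr{r-1}(f)]
\end{equation}
whenever $r\le 8$ or $f$ has corank at most $2$.
\end{thm}

Both bounds are sharp, and there is no codimension in which (\ref{relation}) always holds.

\begin{thm}\label{negative}
In each of the following cases there is a stable finite map $f:M^n\to N^{n+k}$ with a stable lift $g$ such that $\Sr{r-1}(f)$ is empty, but $f_*[\bar M_r(g)]\ne0$ in $H^*(N;\Q)$.
\begin{enumerate}
\item[(a)] $r\ge 9$ and $k\ge\binom{r-4}{2}-3$.
\item[(b)] $r=25$ and $k\ge7$, with $f$ of corank at most $3$.
\item[(c)] $r=32$ and $k\ge0$.
\end{enumerate}
\end{thm}

Relation (\ref{relation}) is the geometric form of a conjecture of Rim\'anyi. Let $R_r^{\ell}$ be Kazarian's residual polynomial of $r$-tuple points for maps of codimension $\ell$, and let $Tp^k_{r-1}$ be the Thom polynomial of $\Sr{r-1}$ for maps of codimension $k$. The conjecture says that
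\begin{equation}\label{conj}
R_r^{k+1}=(-1)^{r-1}(r-1)!\;Tp^k_{r-1}.
\end{equation}
Marangell and Rim\'anyi~\cite{MR} obtained it for $r\le7$ by interpolation.

\begin{cor*}
Identity (\ref{conj}) holds for all $k\ge0$ if and only if $r\le8$. In the cases of Theorem~\ref{negative}, $R_r^{k+1}$ is not any multiple of $Tp^k_{r-1}$.
\end{cor*}

This contradicts the preprint of B\'erczi and Szenes~\cite{BS}, which announces the conjecture for all $r$. Their argument (see \cite[\S2]{BS}) uses the assertion that, for a generic map, an $r$-tuple of points in a fibre can collapse only to a limit of curvilinear schemes. Our examples are stable maps for which this is not so.

We prove Theorem~\ref{positive} by finding the two loci as zero sets of sections of a vector bundle and of its dual. The second section was used by Haiman~\cite{Ha} on the Hilbert scheme of the plane, and for surfaces the resulting relation is part of Lehn's formula~\cite{Le}. The bound $r\le8$ rests on the dimension counts of~\cite{CEVV}. Jelisiejew and Keneshlou~\cite{JK} showed that the whole punctual Hilbert scheme has the expected dimension up to length $8$, and that the Hilbert functions $(1,s,3)$, $s\ge5$, violate this. For Theorem~\ref{negative}(a) we must show that the \emph{smoothable} algebras among these are already too many. They were studied by Erman and Velasco~\cite{EV}; we count them using Barth's correspondence~\cite{Ba} between nets of quadrics and vector bundles.

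\section{Definitions and notation}\label{defs}

For a map $g$ we write $\Delta_r(g)$ for the set of pairs $(x,Z)$, where $Z$ is a set of $r$ distinct points in one fibre of $g$ and $x\in Z$. The map $g_r:\Delta_r(g)\to M$ sends $(x,Z)$ to $x$, and $\bar M_r(g)$ is the closure of its image. By $\Sr{r-1}(f)$ we mean the closure of the set of points where the local algebra of $f$ is $\R[t]/(t^r)$, or $\C[t]/(t^r)$ in the complex case.

\begin{dfn}
For a vector bundle $\zeta$ of positive rank, $\mathcal I(M;\zeta)$ is the bordism group of immersions into $M$ whose normal bundle is induced from $\zeta$. The $j$-th extended power of $\zeta$ is $\mathcal S_j\zeta=ES_j\times_{S_j}\zeta^j$. Transverse intersection gives a product $\cup$ on these groups, and transverse preimage gives pullbacks. See~\cite{EG}.
\end{dfn}

Except in Section~\ref{smoothproof} we work over $\C$, and fibres are schemes. The \emph{multiplicity} and the \emph{corank} of a map at a point are the length and the embedding dimension of its local algebra.

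\begin{dfn}
A scheme of length $r$ is \emph{smoothable} if it is a limit of reduced schemes in the Hilbert scheme; this depends only on its isomorphism type. It is \emph{curvilinear} if its algebra is $\C[t]/(t^r)$. The curvilinear schemes at the origin of $\C^n$ form an irreducible family of dimension $(r-1)(n-1)$.
\end{dfn}

\begin{dfn}\label{stable}
A finite map $f:M\to N$ is \emph{stable} if for every fibre $Z=f^{-1}(y)$ the natural map
\[ T_yN\to\coker\big(df:TM|_Z\to f^*TN|_Z\big) \]
is onto. By Mather's theory~\cite{MN}, the multijets of such a map are transverse to all contact classes. We call a lift $g$ of $f$ \emph{generic} if the multijets of $f$ and $g$ are transverse to the diagonals, to the Morin strata, and to stratifications of the finitely many contact-invariant sets used in Lemma~\ref{small}. This holds if $f$ and $g$ are stable.
\end{dfn}

\begin{rem}\label{criterion}
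Let $M\subset N\times\C^s$ be finite over $N$, and given near each fibre $Z=f^{-1}(y)$ by $s+k$ equations $\Phi=0$. Suppose that the derivatives $\partial_v\Phi$, $v\in T_yN$, span $\cO(Z)^{s+k}$. Then $M$ is smooth and $f$ is stable of codimension $k$. Indeed, $v\mapsto\partial_v\Phi$ identifies the cokernel above with the quotient of $\cO(Z)^{s+k}$ by the image of $\partial\Phi/\partial x$.
\end{rem}

\begin{dfn}
Put $c(g)=c(g^*TP-TM)$ for $g:M\to P$. For each $\ell\ge1$ there are polynomials $R_j^\ell$ of degree $(j-1)\ell$ in the Chern classes such that every stable finite map $g$ of codimension $\ell$ satisfies
\begin{equation}\label{kaz}
1+\sum_{r\ge1}[g(\bar M_r(g))]\,z^r=\exp\Big(\sum_{j\ge1}g_*R_j^\ell(c(g))\,\frac{z^j}{j!}\Big)
\end{equation}
in $H^*(P;\Q)[[z]]$. These are the \emph{residual polynomials}. The formula is due to Kazarian~\cite{Ka} and was proved by Ohmoto~\cite[Theorem 4.17]{Oh}; see also~\cite{KR}. We use it only for the Corollary.
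\end{dfn}

\section{Proofs of the theorems}

We give the global arguments first. They use four computations, Lemmas~\ref{morin}--\ref{five}, which are carried out in Section~\ref{computations}.

\subsection{Proof of Theorem~\ref{smooth}}\label{smoothproof}

Let $\nu$ be the normal bundle of $g$ and $e\in\mathcal I(M;\zeta)$ its Euler class, represented by the zero set of a transverse section. Let $\tilde g_j$ be the $j$-tuple-point immersion of $g$ in the target. Eccles and Grant~\cite[\S5]{EG} prove that
\[ g^*[\tilde g_j]=[g_{j+1}]+e\cup[g_j]\quad\text{in }\mathcal I(M;\mathcal S_j\zeta), \]
and that $g^*$ depends only on the regular homotopy class of $g$. Sliding $g$ in the $\R$ direction until it misses $g(M)$, we see that the left side is zero. Since $g_1$ is the identity, $[g_r]=(-1)^{r-1}e^{r-1}$.

It remains to show that $\Sr{r-1}(f)$ is the transverse zero set of a section of $\nu^{\oplus(r-1)}$ (compare \cite[Lemma 1]{CST}). Split the vertical unit vector field along $g$ into a tangential part $v$ and a normal part $\sigma_1$. Choose a connection on $\nu$ and put $\sigma_{j+1}=\nabla_v\sigma_j$. The zeros of $\sigma_1$ are the singular points of $f$. Near such a point we can write $g(t,u)=(\phi(t,u),u,t)$ with $\phi\in\R^{k+1}$. Then $\sigma_1=-\partial_t\phi$, and $v\equiv\partial_t$ modulo the components of $\partial_t\phi$. By induction $\sigma_j\equiv-\partial_t^j\phi$ modulo the components of $\partial_t\phi,\dots,\partial_t^{j-1}\phi$. So $(\sigma_1,\dots,\sigma_{r-1})$ is the required section. \qed

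\subsection{Preparations}

Let $f$ be as in Theorem~\ref{positive}, and put $d=n-(r-1)(k+1)$. By transversality $\Delta_r(f)$ is smooth of dimension $d+r-1$. Let $X$ be its closure in $M\times\Hilb^r(M)$. For $(x,Z)\in X$ the scheme $Z$ is smoothable and $x\in Z\subset f^{-1}(f(x))$. The projection $\pi:X\to M$ is proper, because $f$ is finite. Let $V$ be the vector bundle of rank $r-1$ on $X$ with fibre $\cO(Z)/\C$, and define
\[ \mu_r(f)=\pi_*\big(c_{r-1}(V)\cap[X]\big). \]
This is a class of dimension $d$ that depends only on $f$.

\begin{lem}\label{small}
For a generic lift $g$ the following subsets of $M$ have dimension less than $d$.
\begin{enumerate}
\item The union of the non-reduced smoothable schemes of length $r$ that lie in fibres of $g$.
\item The set of points where the local algebra of $f$ is not $\C[t]/(t^r)$, but has a smoothable quotient $A$ of length $r$. Here we require $A$ to have embedding dimension at most $2$ if $r>8$.
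\end{enumerate}
\end{lem}

\begin{proof}
For a map to a manifold of dimension $p$, being constant on a given scheme of length $r$ imposes $(r-1)p$ independent conditions on its multijet. Let $\mathcal P\subset\Hilb^r(M)$ be a constructible family defined by a condition on the isomorphism type. By transversality, the members of $\mathcal P$ that lie in fibres of a generic map cover a set of dimension at most $\dim\mathcal P-(r-1)p$.

In part 1 we have $\dim\mathcal P\le rn-1$ and $p=n+k+1$, which gives $d-1$. In part 2, for non-curvilinear $A$, Lemma~\ref{few} gives $\dim\mathcal P\le n+(r-1)(n-1)-1$, and $p=n+k$. Again we get $d-1$. Finally, the jets whose local algebra has a curvilinear quotient of length $r$ form an irreducible set. The Morin stratum of $\C[t]/(t^r)$ is open in it and has codimension $(r-1)(k+1)$. So its complement in this set has larger codimension.
\end{proof}

The next lemma shows that lifts exist after a base change which affects neither the singularities nor the cohomology.

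\begin{lem}\label{lifts}
Let $f:M\to N$ be finite and stable. There is a locally trivial fibration $\tilde N\to N$, with affine spaces as fibres, such that the pullback of $f$ to $\tilde N$ has a stable lift.
\end{lem}

\begin{proof}
By Jouanolou's trick we may assume that $N$, and hence $M$, is affine. Let $\Psi\subset\cO(M)$ be the linear span of a finite set of $\cO(N)$-module generators. Put $\tilde N=N\times\Psi$ and $g(x,\psi)=(f(x),\psi,\psi(x))$. The space $\Psi$ maps onto $\cO(Z)$ for every fibre $Z$ of $g$. Modulo the image of the $\Psi$ directions, the cokernel in Definition~\ref{stable} for $g$ is therefore a quotient of the one for $f$. So $g$ is stable.
\end{proof}

\subsection{Proof of Theorem~\ref{positive}}

We compute $\mu_r(f)$ in two ways. The top Chern class of a bundle on $X$ is represented by a cycle on the zero set of any section, with multiplicity one along components where the section is generically transverse \cite[\S14.1]{Fu}.

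First, $(x,Z)\mapsto h|_Z$ is a section of $V$. It vanishes exactly when $Z$ lies in a fibre of $g$. On $\Delta_r(f)$ it is transverse, with zero set $\Delta_r(g)$. By Lemma~\ref{small} the rest of its zero set projects to a set of dimension less than $d$. The map $g_r$ is generically injective, since the $(r+1)$-tuple points of $g$ also have dimension less than $d$. Hence
\begin{equation}\label{first}
\mu_r(f)=[\bar M_r(g)].
\end{equation}

Second, define a section $\sigma$ of the dual bundle $V^*$ by
\[ \sigma_{(x,Z)}(a)=a(x)-\tfrac1r\operatorname{tr}(a),\qquad a\in\cO(Z), \]
where $\operatorname{tr}(a)$ is the trace of multiplication by $a$. If $Z$ is supported at $x$, then $\sigma$ vanishes. Otherwise it is non-zero on the idempotent of a component of $Z$ not containing $x$. Thus at each point of the closed set $D=\pi(\sigma^{-1}(0))$ the local algebra of $f$ has a smoothable quotient of length $r$.

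Let $D^\circ$ be the set of points with local algebra $\C[t]/(t^r)$. By Lemma~\ref{morin}, $D^\circ\subset D$, and over $D^\circ$ the section $\sigma$ is transverse and its zero set maps isomorphically to $D^\circ$. Moreover $D^\circ$ is open in $D$, being given there by the conditions that the corank is at most $1$ and the multiplicity at most $r$. Since $c_{r-1}(V^*)=(-1)^{r-1}c_{r-1}(V)$, the class
\[ \theta_r(f)=(-1)^{r-1}\mu_r(f)-[\Sr{r-1}(f)] \]
is represented by a $d$-dimensional cycle on $D\setminus D^\circ$. By part 2 of Lemma~\ref{small}, every component of this cycle consists of points of corank at least $3$, and there are no components if $r\le8$. Together with (\ref{first}) this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{negative}}

By Lemma~\ref{lifts} and (\ref{first}) it suffices to find a stable finite map $f$ with $\Sr{r-1}(f)=\emptyset$ and $f_*\mu_r(f)\ne0$. Our maps will be equivariant under $T=\C^*$, and we shall show that $f_*\mu_r(f)\neq0$ in $H^*_T(N;\Q)$. This is enough. We may replace $M$ and $N$ by their Borel approximations, such as $(N\times(\C^{m+1}\setminus0))/T$ with $m$ large. The class remains non-zero, and the new map is locally the product of $f$ with an identity map.

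In all the examples every fibre has length at most $r$. Let $Y\subset N$ be the closure of the set of points with $r$ distinct preimages. Over $Y$ all fibres have length exactly $r$, so $V$ is pulled back from $Y$. The map $X\to Y$ has degree $r$, hence
\begin{equation}\label{push}
f_*\mu_r(f)=r\,c_{r-1}(V)\cap[Y].
\end{equation}

\medskip\noindent\textit{Cases (a) and (b).}
Let $S=\C[x_1,\dots,x_s]$, graded by degree, and fix $\delta\ge2$. Let $G$ be the Grassmannian of subspaces $K\subset S_\delta$ of codimension $r-\dim S_{<\delta}$. Consider a scheme $Z\subset\C^s$ of length $r$ for which $S_{<\delta}\to\cO(Z)$ is injective and $S_{\le\delta}\to\cO(Z)$ is surjective; these are open conditions. The leading forms of the polynomials of degree $\delta$ vanishing on $Z$ give a point $K\in G$, which we call the \emph{type} of $Z$. Define three closed subsets of $G$:
\begin{itemize}
\item $F$ is the closure of the set of types of reduced schemes;
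\item $C$ is the closure of the set of types of curvilinear schemes;
\item $C'$ is the set of those $K$ for which $S_1K\ne S_{\delta+1}$.
\end{itemize}
The set $F$ is irreducible. Translations do not change the type, so $\dim C\le(r-1)(s-1)$. We choose the parameters so that
\begin{equation}\label{big}
\dim F>\dim(C\cup C').
\end{equation}

In case (a) take $\delta=2$ and $s=r-4$. Then (\ref{big}) follows from Lemma~\ref{nets}, and $\dim K-s=\binom{r-4}2-3$.

In case (b) take $\delta=4$ and $s=3$, so that $G$ consists of the $10$-dimensional subspaces of a $15$-dimensional space and $\dim K-s=7$. By \cite[\S1]{DJNT}, every ideal of colength at most $95$ in three variables that lies between two consecutive powers of the maximal ideal is smoothable. (Their proof uses a computer calculation.) Hence $F=G$, of dimension $50>48=(r-1)(s-1)$. Also $C'\neq G$, because the nine monomials $x_i^4$, $x_i^2x_j^2$, $x_i^2x_jx_l$ generate $S_5$. So (\ref{big}) holds.

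Put $B=G\setminus(C\cup C')$ and write $k=\dim K-s+j$ with $j\geq 0$. Let $N$ be the total space of the vector bundle $\Hom(K,S_{<\delta})\oplus(S_{\le\delta})^j$ over $B$, with points $(K,\alpha,\beta)$. Define $M\subset N\times\C^s$ by
\[ q(x)=\alpha(q)(x)\quad(q\in K),\qquad\beta_1(x)=\dots=\beta_j(x)=0, \]
and let $f:M\to N$ be the projection. Its corank is at most $s$.

Since $S_1K=S_{\delta+1}$, the module $f_*\cO_M$ is locally generated by $S_{<\delta}$ and a complement $K'$ of $K$ in $S_\delta$. So $f$ is finite, its fibres have length at most $r$, and a fibre of length $r$ over $(K,\alpha,\beta)$ has type $K$. Such a fibre is not curvilinear, since $K\notin C$. Thus $\Sr{r-1}(f)$ is empty. By varying $(K,\alpha,\beta)$ we can add an arbitrary element of $S_{<\delta}\oplus K'$ to each equation. Hence $M$ is smooth and $f$ is stable, by Remark~\ref{criterion}. Every reduced scheme whose type lies in $B$ occurs as a fibre. So $Y$ lies over $F\cap B$ and dominates it.

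Let $\lambda\in T$ multiply $x$ by $\lambda$, the degree $i$ part of $\alpha(q)$ by $\lambda^{\delta-i}$, and the degree $i$ part of each $\beta_l$ by $\lambda^{\delta+1-i}$. Then $f$ is equivariant. The action is trivial on $B$ and has positive weights on the fibres of $N\to B$. So $H_T^*(N)=H^*(B)[\eta]$, where $\eta$ generates $H^2(BT)$.

The equivariant class of $Y$ is a polynomial in $\eta$ whose coefficients are classes of cycles on $F\cap B$. The coefficient of $[F\cap B]$ is the equivariant class of the fibre of $Y$ over a general $K\in F$. That fibre is a non-empty invariant subvariety of a vector space with positive weights. It degenerates to a union of coordinate subspaces, so its class is a positive multiple of a power of $\eta$. Thus
\[ [Y]=a\,[F\cap B]\,\eta^i+\text{lower powers of }\eta,\qquad a\ne0. \]
The bundle $V$ on $Y$ is filtered by degree, with quotients $S_1,\dots,S_{\delta-1},S_\delta/K$. All of these have non-zero weight, so
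\[ c_{r-1}(V)=a'\eta^{r-1}+\text{lower powers of }\eta,\qquad a'\neq0. \]
By (\ref{push}) the leading coefficient of $f_*\mu_r(f)$ is $raa'[F\cap B]$. The class $[F]$ is non-zero in the rational homology of the projective variety $G$. By (\ref{big}) we removed a set of smaller dimension, so $[F\cap B]$ is non-zero in $H^*(B;\Q)$. This finishes cases (a) and (b).

\medskip\noindent\textit{Case (c).}
Let $s=5$. Let $N_0\subset\Hilb^{32}(\C^5)$ be the open set of local complete intersections that are not limits of curvilinear schemes. It is smooth, and the reduced schemes are dense in it. Put
\[ N=N_0\times(S_{\le31})^k,\qquad M=\{(Z,\beta,x): x\in Z,\ \beta_1(x)=\dots=\beta_k(x)=0\}. \]
The projection $f:M\to N$ is finite, and $\Sr{31}(f)$ is empty. The tangent space of $N_0$ at $Z$ is the space of sections of the normal sheaf of $Z$, and $S_{\le31}$ maps onto $\cO(Z)$. So Remark~\ref{criterion} applies.

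The variety $Y$ is the zero set of the transverse section $\beta|_Z$ of the bundle with fibre $\cO(Z)^k$. Let $T$ scale $\C^5$, and multiply the degree $i$ part of each $\beta_l$ by $\lambda^{32-i}$. By Lemma~\ref{five}, $N_0$ contains a complete intersection $Z_0$ of five quadratic forms. At the fixed point $(Z_0,0)$ the class (\ref{push}) restricts to $32$ times the product of the weights of $V$ and of this bundle. Up to sign these weights are of the form $i\eta$ with $1\le i\le5$, and $(32-i)\eta$ with $0\le i\le5$. So the product is non-zero. \qed

\subsection{Proof of the Corollary}

Let $f$ be stable with a stable lift $g$, and regard $g$ as a finite map to $N\times\PP^1$. Then $c(g)=c(f)$. Since $g$ is properly homotopic to $(f,0)$, we have $g_*a=f_*a\times[\mathrm{pt}]$ for every class $a$. Products of such classes vanish, so (\ref{kaz}) reduces to
\begin{equation}\label{res}
f_*R_r^{k+1}(c(f))=(r-1)!\,f_*[\bar M_r(g)].
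\end{equation}
For the maps of Theorem~\ref{negative} this is non-zero, while $Tp^k_{r-1}(c(f))=0$. This proves the negative statements.

Now let $r\le8$, and let $\Delta$ be the difference of the two sides of (\ref{conj}). By Theorem~\ref{positive}, Lemma~\ref{lifts} and (\ref{res}), we have $f_*\Delta(c(f))=0$ for every stable finite map $f$ of codimension $k$. We show that there are enough such maps to force $\Delta=0$.

Let $M_0$ be a smooth projective variety of dimension $n=\deg\Delta$, with a very ample line bundle $L$. Let $U\subset H^0(L^m)^{n+k+1}$ be the open set of tuples without base points. The map
\[ f:M_0\times U\to\PP^{n+k}\times U,\qquad f(x,u)=(u(x),u) \]
is finite. For large $m$ and general $u$, transversality shows that each fibre of $u$ contains at most $n+1$ points where $u$ is not \'etale. It also bounds their multiplicities independently of $m$, because the codimension of the jets of multiplicity greater than $b$ tends to infinity with $b$ (Tougeron's theorem). Only these points contribute to the cokernel in Definition~\ref{stable}. They form a scheme of bounded length, so for large $m$ every section of $L^m$ on it extends to $M_0$. Hence $f$ is stable along $\PP^{n+k}\times\{u\}$, and it is stable everywhere after shrinking $U$.

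Restricting to $u$, we get
\[ \int_{M_0}\Delta\big((1+m\,c_1(L))^{n+k+1}/c(TM_0)\big)=0. \]
The left side is a polynomial in $m$, so it also vanishes at $m=0$. The Chern numbers of $n$-dimensional projective manifolds are linearly independent, hence $\Delta=0$. \qed

\begin{rem}
Theorem~\ref{positive} covers every lift $g$ of corank at most $1$, and the lifts in Theorem~\ref{negative}(b) have corank at most $3$. We have not decided whether (\ref{relation}) holds for all lifts of corank $2$. Nor have we determined, for general $r\geq9$, the least $k$ for which it fails.
\end{rem}

\section{Local computations}\label{computations}

\begin{lem}\label{morin}
Suppose that the local algebra of $f$ at $x$ is $\C[t]/(t^r)$, and let $Z_0$ be the component of the fibre at $x$. Then $(x,Z_0)$ is a smooth point of $X$. Near it $\sigma$ is transverse, and its zero set maps isomorphically to $\Sr{r-1}(f)$.
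\end{lem}

\begin{proof}
Choose coordinates in which $f(t,u)=(\phi(t,u),u)$ with $\phi\in\C^{k+1}$. A pair $(x',Z)$ near $(x,Z_0)$, with $x'\in Z\subset f^{-1}(f(x'))$, is given by a point $x'=(t,u)$ and a polynomial
\[ P(\tau)=\tau^r+b_1\tau^{r-1}+\dots+b_{r-1}\tau \]
dividing $\phi(t+\tau,u)-\phi(t,u)$. By Weierstrass division this means the vanishing of $(r-1)(k+1)$ holomorphic functions of $(t,u,b)$. At $b=0$ they are the components of $\partial_t^j\phi/j!$ for $1\le j<r$. These have independent differentials, by transversality to the Morin stratum.

So the solution set is smooth, $b$ is a submersion on it, and its part $b=0$ is $\Sr{r-1}(f)$. In particular the polynomials with distinct roots are dense in it, so it is a neighbourhood of $(x,Z_0)$ in $X$. In the basis $\tau,\dots,\tau^{r-1}$ of $V$, the components of $-r\sigma$ are the first $r-1$ power sums of the roots of $P$. By Newton's formulas they generate the ideal $(b_1,\dots,b_{r-1})$.
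\end{proof}

\begin{lem}\label{few}
Let $s=2$, or let $s\geq3$ and $r\le8$. The smoothable schemes of length $r$ and embedding dimension $s$ supported at $0\in\C^n$ form a family of dimension less than $(r-1)(n-1)$.
\end{lem}

\begin{proof}
Such a scheme projects isomorphically into one of the coordinate $s$-planes. Over its image it is the graph of $n-s$ elements of the maximal ideal, which account for $(r-1)(n-s)$ parameters. So we may assume that $n=s$.

If $s=2$, the claim follows from Brian\c con's theorem~\cite{Br} that the curvilinear schemes are dense in the punctual Hilbert scheme of the plane. If $s=r-1$, there is only one scheme. In the other cases the dimension of the family of local algebras with each Hilbert function is computed in \cite[\S\S3--4]{CEVV}. Leaving out the Hilbert function $(1,4,3)$, the largest dimensions compare with $(r-1)(s-1)$ as follows.
\[
\begin{array}{c|cccc}
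 & s=3&s=4&s=5&s=6\\ \hline
r=5&5<8\\
r=6&8<10&9<15\\
r=7&10<12&16<18&14<24\\
r=8&12<14&19<21&26<28&20<35
\end{array}
\]
The algebras with Hilbert function $(1,4,3)$ form a Grassmannian of dimension $21$. The smoothable ones form a divisor in it \cite[\S1]{CEVV}, of dimension $20<21$.
\end{proof}

\begin{lem}\label{nets}
Let $r\ge9$, $s=r-4$ and $\delta=2$. Then
\[ \dim F\ \ge\ rs-s-1-\max(0,15-r)\ >\ (r-1)(s-1)\ >\ \dim C'. \]
\end{lem}

\begin{proof}
Put $H=\C^s$. The annihilator $W=K^\perp$ of a point $K\in G$ is a three-dimensional subspace of $\mathrm{Sym}^2H$, that is, a net of quadrics.

We start with $C'$. If $S_1K\ne S_3$, then $W$ contains all partial derivatives of a non-zero cubic. This cubic involves $1$, $2$ or $3$ essential variables, and its derivatives span a space of the same dimension. The nets arising in these three ways depend on at most
\[ (s-1)+2\Big(\tbinom{s+1}2-3\Big),\qquad 2(s-2)+2+\Big(\tbinom{s+1}2-3\Big),\qquad 3(s-3)+9 \]
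parameters. For $s\ge5$ the largest is the first, which equals $s^2+2s-7$. This is less than $(r-1)(s-1)=s^2+2s-3$.

The middle inequality says that $r-2>\max(0,15-r)$, which is true precisely for $r\geq9$.

For the first inequality we bound the fibres of the map that sends a general configuration $(p_1,\dots,p_r)\in H^r$ to its type. The affine relations of the configuration form a three-dimensional space
\[ \Lambda=\Big\{w\in\C^r:\sum w_j=0,\ \sum w_jp_j=0\Big\}, \]
and $w\mapsto\sum w_jp_j^2$ is an isomorphism from $\Lambda$ to $W$. Fix a general $K\in F$, and consider the configurations of type $K$. For each of them the coordinates $w_j$ become linear forms $l_j\in W^*$ with
\begin{equation}\label{gale}
\sum l_j=0,\qquad\sum l_j\otimes p_j=0,\qquad\sum l_j(w)\,p_j^2=w\quad(w\in W).
\end{equation}
These forms define a subset $\Gamma$ of the plane $\PP^2$ of lines in $W^*$, the Gale transform of the configuration. The Gale transform of a general configuration is general. So we may restrict to the dense open subset of $H^r$ where $\Gamma$ consists of $r$ distinct points, lies on no conic, and satisfies $h^0(I_\Gamma(4))=\max(0,15-r)$.

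Trivialize $\cO(1)|_\Gamma$ by the $l_j$. Then $H^1(I_\Gamma(1))=\C^r/\Lambda$. The sum of the coordinates is a linear form on this space, and by Serre duality it defines an extension
\[ 0\to\cO\to E(2)\to I_\Gamma(4)\to0. \]
The form is non-zero at each point of $\Gamma$, so $E$ is a vector bundle (Serre's construction, \cite[Chapter I, \S5]{OSS}). It has rank $2$, $c_1(E)=0$ and $H^0(E)=0$. The cohomology sequences give
\[ H^1(E(-2))=\Big\{u\in\C^r:\sum u_jl_j=0\Big\}\Big/\C,\qquad
H^1(E(-1))=\Big\{u\in\C^r:\sum u_j=0\Big\}\Big/\Lambda. \]
Identify the first space with $H^*$ by $\xi\mapsto(\xi(p_j))_j$, and the second with $H$ by $u\mapsto\sum u_jp_j$. Multiplication by $w\in W=H^0(\cO(1))$ becomes $\xi\mapsto\sum l_j(w)\xi(p_j)p_j$. By (\ref{gale}) this is $w$ itself, viewed as a symmetric map $H^*\to H$. So the multiplication depends only on $K$.

As in Barth's work~\cite{Ba}, it determines the bundle. Indeed, $H^0(E(i))$ and $H^2(E(i))$ vanish for $i=-2,-1,0$. So by Beilinson's theorem \cite[Chapter II, \S3]{OSS}, $E$ is the cohomology of a monad
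\[ H^1(E(-2))\otimes\cO(-1)\xrightarrow{\ \kappa\ }H^1(E(-1))\otimes\Omega^1(1)\to H^1(E)\otimes\cO, \]
in which $\kappa$ is given by the multiplication. Since $\Hom(E,\cO)=0$, the bundle $E$ is the common kernel of all homomorphisms $\coker\kappa\to\cO$. Thus all our configurations of type $K$ give isomorphic bundles.

A section of $E(2)$, taken up to a scalar, determines $\Gamma$ and the extension class up to a scalar. So it determines the tuple $(l_j)$ up to order and a common factor. Modulo that factor, these tuples therefore depend on at most $h^0(E(2))-1=\max(0,15-r)$ parameters. The tuple in turn determines $\Lambda$, and hence the configuration up to an affine transformation. By the last equation of (\ref{gale}), the linear part of this transformation acts on $W$ as a scalar.

The group of such linear maps is one-dimensional for general $K\in F$. By semicontinuity it is enough to check this at one point of $F$. Take the configuration $e_1,\dots,e_s,\varepsilon a_1,\dots,\varepsilon a_4$, where the $e_i$ are a basis of $H$ and the $a_j=\sum_ia_{ji}e_i$ are general. As $\varepsilon\to0$ its net tends to
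\[ \Big\{\sum_{i,j}v_ja_{ji}\,e_i^2:\ v\in\C^4,\ \sum v_j=0\Big\}. \]
This net contains two general diagonal quadrics, and only finitely many linear maps fix both.

Counting the $s$ translations as well, the general fibre has dimension at most $\max(0,15-r)+1+s$. Since $\dim H^r=rs$, the lemma follows.
\end{proof}

Iarrobino~\cite{Ia} showed that a complete intersection need not be a limit of curvilinear schemes. We need a homogeneous example.

\begin{lem}\label{five}
Some complete intersection of five quadratic forms in $\C^5$ is not a limit of curvilinear schemes.
\end{lem}

\begin{proof}
The closure of the family of curvilinear schemes of length $32$ at the origin is irreducible of dimension $124$, and it is invariant under changes of local coordinates. Its non-curvilinear part has dimension at most $123$. So it suffices to show that the complete intersections of five quadratic forms, together with their images under coordinate changes, fill a set of dimension at least $124$.

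Let $A=S/(q_1,\dots,q_5)$ be such a complete intersection. Its Hilbert function is $(1,5,10,10,5,1)$, and the tangent space of the Hilbert scheme at $A$ is $A^5$. Varying the $q_i$ gives the summand $A_2^5$, of dimension $50$. Coordinate changes give the images of the Jacobian maps
\[ J:A_m^5\to A_{m+1}^5,\qquad J(a)_i=\sum_ja_j\,\partial_jq_i,\qquad m=2,3,4. \]
We find $q_i$ for which these have ranks at least $45$, $24$ and $5$. The total is then at least $124$, as required.

Take $q_i=x_i^2+\varepsilon\sum x_jx_l$, where the sum is over the pairs $j<l$ not containing $i$. For small $\varepsilon$ the square-free monomials are a basis of $A$. At $\varepsilon=0$ we have $J(a)_i=2x_ia_i$, so the three ranks are $30$, $20$ and $5$. The kernel consists of the tuples $(x_ib_i)$, where $b_i$ is square-free and does not involve $x_i$. The cokernel is $\bigoplus_iA/x_iA$. The first-order term in $\varepsilon$ induces the following map from this kernel to this cokernel:
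\[ J'(b)_i=\sum_{j<l;\ j,l\ne i}x_jx_l\,(b_j+b_l-2b_i). \]
For small $\varepsilon\neq0$ the rank of $J$ is at least its rank at $\varepsilon=0$ plus the rank of $J'$.

For $m=2$ write $b_i=\sum_{j\ne i}u_{ij}x_j$. Restrict $J'$ to the $15$-dimensional space on which all column sums $\sum_iu_{ij}$ vanish, and put $\rho_i=\sum_ju_{ij}$. The coefficient in $J'(b)_i$ of the cubic monomial omitting $x_i$ and $x_j$ is
\[ 3(u_{ij}-\rho_i)+(u_{ji}-\rho_j). \]
If all these coefficients vanish, then interchanging $i$ and $j$ shows that $u_{ij}=\rho_i$. Summing over $j$ gives $\rho_i=4\rho_i$, so $u=0$. Thus $J'$ has rank at least $15$, and $J$ has rank at least $45$.

For $m=3$ the cokernel has a basis $\omega_1,\dots,\omega_5$, where $\omega_i$ is the product of the four variables other than $x_i$, placed in the $i$-th summand. Let $i,j,l$ be distinct. Take $b_i$ to be the product of the two variables other than $x_i,x_j,x_l$, and let the remaining components of $b$ be zero. Then $J'(b)=\omega_j+\omega_l-2\omega_i$. These vectors span a space of dimension $4$, so $J$ has rank at least $24$.
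\end{proof}

\end{document}
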